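\documentclass{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The Power of Centering in Priority Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that labels are scattered at random over $n$ queues, possibly with a small bias, and then removed one at a time. With probability $\beta$, a removal takes the smaller of the top labels of two random queues; otherwise, it takes the top label of one random queue. Alistarh, Kopinsky, Li and Nadiradze proved that, at every time, the top labels have expected average rank $O(n/\beta^2)$ and expected maximum rank $O(\frac{n}{\beta}(\log n + \log\frac{1}{\beta}))$. Their proof is a long case analysis. A later, simpler analysis by Walzer and Williams covers only unbiased insertions, in the limit of infinite time.

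We give a short proof of the full theorem, with bias and at every time. The idea is to center the usual hyperbolic cosine potential at the point which \emph{minimizes} it, instead of at the mean. One application of Jensen's inequality then replaces all the cases. The resulting bounds, $O(n/\beta)$ and $O(n \log n/\beta)$, are tight in both $n$ and $\beta$.
\end{abstract}

\section{Introduction}

Relaxed priority queues gain scalability by allowing a removal to return an element other than the minimum. A prominent example is the \emph{MultiQueue}~\cite{MQ}, which inserts into one of $n$ queues at random, and removes from the better of two random queues. Its quality is measured by the \emph{rank} of the returned element among all elements present.

Alistarh, Kopinsky, Li and Nadiradze~\cite{AKLN} showed that, in a sequential model, this quality does not deteriorate over time. Their theorem allows the second choice to be used only with probability $\beta$, and the insertions to be biased by a relative amount $\gamma$ which is at most a small constant times $\beta$. It bounds the expected average rank of the top labels by $O(n/\beta^2)$, and their expected maximum rank by $O(\frac{n}{\beta}(\log n + \log \frac{1}{\beta}))$.

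\paragraph{Contribution.}
We give a short, self-contained proof of this theorem. It uses elementary properties of the exponential distribution, Jensen's inequality, and a single drift estimate which is valid in every configuration. It also improves the bounds to $O(n/\beta)$ and $O(n\log n/\beta)$. The linear dependence on $1/\beta$ was conjectured in~\cite{AKLN}, and was established in~\cite{WW} for unbiased insertions in the long-run limit.

\paragraph{Technical Overview.}
As in~\cite{AKLN}, we pass to real-valued labels, so that a removal advances the top label $x_i$ of one queue by an exponential random variable. We then track a potential of the form $\sum_i \cosh(x_i - c)$. The standard center $c$ is the mean of the $x_i$, and it causes two difficulties. First, the mean moves at every step, so all $n$ terms change. Second, almost all queues may lie on the same side of the mean. Such unbalanced configurations need separate arguments, which take up much of the original proof.

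Both difficulties disappear if $c$ is chosen to minimize the potential. Since we only want an upper bound on a minimum, we may keep the old center during a step, and so \emph{only one term changes}. Moreover, at the minimum, the slopes $s_i = \sinh(x_i - c)$ \emph{sum to zero}. A random queue therefore has expected slope zero, while the better of two random queues $I$ and $J$ has expected slope
\[
\E \min(s_I, s_J) = -\tfrac12\, \E|s_I - s_J| \leq -\tfrac12\, \E|s_I| .
\]
Since $|\sinh|$ and $\cosh$ differ by at most $1$, this pulls a large potential down in proportion to its size.

\section{Related Work}

\paragraph{The MultiQueue.}
The data structure is due to Rihani, Sanders and Dementiev~\cite{MQ}. The model, the reduction to an exponential process, and the plan of bounding first labels and then ranks all come from~\cite{AKLN}. We reprove the parts that we use.

The simplest earlier analysis we know of is by Walzer and Williams~\cite{WW}. They describe the gaps between the ranks of consecutive top labels by a Markov chain, verify a product formula for its stationary distribution by an induction over auxiliary transitional states, and apply the convergence theorem for countable chains. This yields the exact limiting distribution, which our argument does not. However, their chain relies on uniform insertions, and their result concerns the limit rather than a given time. Our proof has neither restriction, and needs no stationary distribution or convergence theorem.

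\paragraph{Potential Arguments.}
Peres, Talwar and Wieder~\cite{PTW} analyzed weighted $(1+\beta)$-choice allocation with the hyperbolic cosine potential centered at the mean, and the case analysis of~\cite{AKLN} adapts theirs. Los and Sauerwald~\cite{LS} proved a sharper and more general drift theorem for the same potential, which bounds its expectation by $O(n)$ with no loss in $\beta$. Our Theorem~\ref{thm:potential} is a counterpart of that bound.

The pattern of our drift estimate is familiar from online vector balancing. There too, the first-order term is the negative of an absolute value, whose expectation is compared with $\sum |\sinh|$ and then with $\sum \cosh$; see Bansal and Spencer~\cite{BS} and the account in~\cite[Section~2.1]{BJSS}. The ingredient we have not seen in earlier analyses of these processes is the minimizing center, which makes that comparison immediate.

\section{Process Definition}

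We work in the model of~\cite{AKLN}. There are $n \geq 2$ priority queues, initially empty. An \emph{execution} is a fixed sequence of removals and of insertions of distinct labels. The smallest label in a queue is its \emph{top}, and the \emph{rank} of a label is the number of labels present, in all queues, which do not exceed it.

Each insertion independently goes to queue $i$ with probability $\pi_i$, where $1-\gamma \leq \frac{1}{n\pi_i} \leq 1+\gamma$. With probability $\beta \in (0,1]$, a removal inspects two independent uniform queues and deletes the smaller top. Otherwise, it inspects one uniform queue and deletes its top.

Let $G$ be the event that no removal inspects an empty queue, or sees a top which is larger than some label inserted later into the same queue. An execution is \emph{prefixed} if $G$ fails with negligible probability, and the analysis in~\cite{AKLN} is conditioned on $G$. We will only use that $\Pr[G] \geq 1/2$.

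\section{Analysis of the Sequential Process}

Our main result is the following form of~\cite[Theorem~1]{AKLN}.

\begin{theorem}
\label{thm:main}
Let $\gamma \leq \beta/10$. Fix any point in a prefixed execution, and let $R_i$ be the rank of the top of queue $i$ at that point, or $0$ if the queue is empty. Then, with absolute implied constants,
\[
\E\Big[\max_i R_i \,\Big|\, G\Big] = O\Big(\frac{n \log n}{\beta}\Big)
\qquad\text{and}\qquad
\E\Big[\frac1n \sum_{i=1}^n R_i \,\Big|\, G\Big] = O\Big(\frac{n}{\beta}\Big).
\]
The second bound also holds for the expected rank of the label returned by any given removal.
\end{theorem}

The hypothesis is written as $\beta = \Omega(\gamma)$ in~\cite{AKLN}. The parameter constraints in Section~4.2 of that paper force $\gamma \leq \beta/32$, so Theorem~\ref{thm:main} covers the whole range treated there.

\paragraph{Parameters.}
Set $\alpha = \beta/20$ and $a_i = \alpha/(n\pi_i)$. Since $\gamma \leq 2\alpha \leq 1/10$, we have
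\begin{equation}
\label{eq:params}
|a_i - \alpha| \leq 2\alpha^2 \leq \frac{\alpha}{10}
\qquad\text{and}\qquad
\sum_{i=1}^n \frac{1}{a_i} = \frac{n}{\alpha}.
\end{equation}

\paragraph{The Exponential Process.}
In this process, each queue $i$ is loaded in advance, independently of the others, with the points of a Poisson process of rate $1/a_i$ on $(0,\infty)$. That is, its labels are the partial sums of independent exponential spacings of mean $a_i$. We then perform only removals, by the rule above. Let $x_i(t)$ be the top of queue $i$ after $t$ removals, and let $r_i(t)$ be its rank. Let $\F_t$ be the history, consisting of the random choices of these removals and the vectors $x(0), \ldots, x(t)$.

Removals look only at tops, so we may postpone drawing a spacing until its label reaches the top. The spacings not yet drawn are independent of the history, which gives the following.

\begin{fact}
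\label{fact:fresh}
Given $\F_t$, the labels behind the top of queue $i$ form a Poisson process of rate $1/a_i$ on $(x_i(t), \infty)$.
\end{fact}

In particular, queue $j$ contributes to the rank $r_i(t)$ at most its top and, in expectation, $(x_i(t) - x_j(t))^+/a_j$ further labels, where $z^+ = \max(z,0)$. Therefore,
\begin{equation}
\label{eq:rank}
\E[\, r_i(t) \mid \F_t \,] \leq n + \sum_{j=1}^n \frac{(x_i(t) - x_j(t))^+}{a_j}.
\end{equation}

\paragraph{Proof Strategy.}
Section~\ref{sec:coupling} shows that it is enough to study the exponential process. Section~\ref{sec:potential} shows that its tops stay close together. Section~\ref{sec:ranks} substitutes this into~\eqref{eq:rank}.

\subsection{Reduction to the Exponential Process}
\label{sec:coupling}

\begin{lemma}
\label{lem:coupling}
Fix a point in an execution, preceded by $t$ removals. There is a coupling with the exponential process such that, on the event $G$, we have $R_i \leq r_i(t)$ for all $i$, and the next operation, if it is a removal, deletes from the same queue in both processes.
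\end{lemma}

\begin{proof}
The smallest label of the exponential process lies in queue $i$ with probability $(1/a_i)/\sum_j (1/a_j) = \pi_i$. By memorylessness, the remaining labels, measured from this one, form an independent copy of the initial configuration. So the queues holding the first, second, third, \ldots\ smallest labels are independent, with distribution $\pi$.

Suppose that the execution inserts $M$ labels before the chosen point. Identify them, in increasing order, with the $M$ smallest labels of the exponential process, and send each to the same queue as its counterpart. Use the same random choices for removals in both processes.

As long as both processes have deleted the same labels, each exponential queue consists of the actual queue, some labels still to be inserted into it, and labels larger than all $M$. On $G$, an inspected queue is nonempty and its top is smaller than these extra labels, so both processes again delete the same label. By induction, at the chosen point the actual queues are the exponential queues restricted to the $M$ identified labels. Hence $R_i = r_i(t)$ for every nonempty queue, and the next removal agrees as well.
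\end{proof}

\subsection{The Potential Argument}
\label{sec:potential}

Define the potential
\[
\Gamma(t) = \min_{c \in \mathbb{R}} \sum_{i=1}^n \cosh\big(x_i(t) - c\big).
\]
The sum is strictly convex in $c$ and tends to infinity with $|c|$, so it has a unique minimizer $c(t)$. When $t$ is fixed, we write $y_i = x_i(t) - c(t)$. The derivative vanishes at the minimizer, and so
\begin{equation}
\label{eq:center}
\sum_{i=1}^n \cosh y_i = \Gamma(t)
\qquad\text{and}\qquad
\sum_{i=1}^n \sinh y_i = 0 .
\end{equation}

\begin{theorem}
\label{thm:potential}
For all $t \geq 0$, we have $\E[\Gamma(t)] \leq 5n$.
\end{theorem}

\paragraph{The Change at One Queue.}
We first bound the effect of advancing a single top.

\begin{lemma}
\label{lem:jump}
If $\xi$ is exponential with mean $a_i$, then for every real $y$,
\[
\E[\cosh(y+\xi)] - \cosh y \leq \alpha \sinh y + 4\alpha^2 \cosh y .
\]
\end{lemma}

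\begin{proof}
By~\eqref{eq:params}, $a_i \leq 1.1\alpha < 0.1$, so $a_i^2/(1-a_i) \leq 2\alpha^2$. Since also $|a_i - \alpha| \leq 2\alpha^2$, we get
\[
\E[e^{\pm \xi}] = \frac{1}{1 \mp a_i} = 1 \pm a_i + \frac{a_i^2}{1 \mp a_i} \leq 1 \pm \alpha + 4\alpha^2 .
\]
Multiply these two inequalities by $e^{\pm y}/2$, respectively, and add them.
\end{proof}

\paragraph{The Gain from the Second Choice.}
Next, we bound the expected slope at the chosen queue.

\begin{lemma}
\label{lem:choice}
If $K$ is the queue from which removal $t+1$ deletes, then
\[
\E[\, \sinh y_K \mid \F_t \,] \leq -\frac{\beta}{2}\Big(\frac{\Gamma(t)}{n} - 1\Big).
\]
\end{lemma}

\begin{proof}
Condition on $\F_t$. Let $s_i = \sinh y_i$, and let $I, J$ be independent uniform indices. By~\eqref{eq:center}, $\E s_I = \E s_J = 0$. The $s_i$ are ordered in the same way as the tops, and $\min(u,v) = \frac12(u+v) - \frac12|u-v|$. Hence
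\[
\E s_K = (1-\beta)\, \E s_I + \beta\, \E \min(s_I, s_J) = -\frac{\beta}{2}\, \E|s_I - s_J| .
\]
By Jensen's inequality, applied to the average over $J$,
\[
\E|s_I - s_J| \geq \E|s_I - \E s_J| = \E|s_I| \geq \frac{\Gamma(t)}{n} - 1,
\]
where the last step uses $|\sinh y| = \cosh y - e^{-|y|} \geq \cosh y - 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Removal $t+1$ advances the top of queue $K$ by some amount $\xi$. By Fact~\ref{fact:fresh}, given $\F_t$ and $K$, this amount is exponential with mean $a_K$. The old center $c(t)$ is a candidate in the minimum which defines $\Gamma(t+1)$, so
\[
\Gamma(t+1) - \Gamma(t) \leq \cosh(y_K + \xi) - \cosh y_K .
\]
Each queue is inspected with probability at most $2/n$, so $\E[\cosh y_K \mid \F_t] \leq 2\Gamma(t)/n$. Since $\beta/2 = 10\alpha$, Lemmas~\ref{lem:jump} and~\ref{lem:choice} give
\[
\E[\, \Gamma(t+1) \mid \F_t \,]
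\leq \Gamma(t) - 10\alpha^2 \Big(\frac{\Gamma(t)}{n} - 1\Big) + 8\alpha^2\, \frac{\Gamma(t)}{n}
= \Big(1 - \frac{2\alpha^2}{n}\Big)\Gamma(t) + 10\alpha^2 .
\]
Thus $\E[\Gamma(t)] \leq 5n$ implies $\E[\Gamma(t+1)] \leq 5n$. For the base case, take the center $c = 0$ and apply Lemma~\ref{lem:jump} with $y = 0$, to get $\E[\Gamma(0)] \leq (1 + 4\alpha^2)n \leq 5n$.
\end{proof}

\subsection{Guarantees on Max and Average Rank}
\label{sec:ranks}

\begin{corollary}
\label{cor:max}
For all $t \geq 0$, we have $\E[\max_i r_i(t)] \leq n + \frac{40n}{\beta} \ln(10n)$.
\end{corollary}

\begin{proof}
We have $e^{|y_i|} \leq 2\cosh y_i \leq 2\Gamma(t)$, so any two tops differ by at most $2\ln(2\Gamma(t))$. The maximum rank belongs to the queue with the largest top, which is determined by $\F_t$. Applying~\eqref{eq:rank} to this queue, and then using~\eqref{eq:params}, Jensen's inequality and Theorem~\ref{thm:potential}, we get
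\[
\E\big[\max_i r_i(t)\big] \leq n + \frac{2n}{\alpha}\, \E[\ln(2\Gamma(t))] \leq n + \frac{2n}{\alpha} \ln(10n). \qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:avg}
For all $t \geq 0$, we have $\E[\frac1n \sum_i r_i(t)] \leq n + \frac{200n}{\beta}$. The same bound holds for the expected rank of the label returned by removal $t+1$.
\end{corollary}

\begin{proof}
Since $(x_i(t) - x_j(t))^+ \leq y_i^+ + (-y_j)^+$ and $|y| \leq \cosh y$,
\[
\frac1n \sum_{i,j} (x_i(t) - x_j(t))^+ \leq \sum_{i} |y_i| \leq \Gamma(t).
\]
Average~\eqref{eq:rank} over $i$, and use $1/a_j \leq 2/\alpha$. The expected average rank is then at most $n + \frac{2}{\alpha}\E[\Gamma(t)] \leq n + \frac{10n}{\alpha}$. For the second claim, the returned label is no larger than the top of the first inspected queue, and this queue is uniform and independent of the ranks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
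By Lemma~\ref{lem:coupling}, on the event $G$, each quantity $X$ in the theorem is at most the corresponding nonnegative quantity $X'$ in the exponential process. Hence $\E[X \mid G] \leq \E[X']/\Pr[G] \leq 2\,\E[X']$, and Corollaries~\ref{cor:max} and~\ref{cor:avg} complete the proof.
\end{proof}

\section{Discussion and Future Work}

\paragraph{Tightness.}
Consider uniform insertions and an infinite supply of labels. By~\cite[Theorem~1]{WW}, the difference between the ranks of the $k$th and $(k+1)$st smallest tops converges in distribution to a geometric variable with mean $1 + \frac{n}{\beta(n-k)}$. In the limit, the maximum and the average rank therefore have expectations
\[
n + \frac{n}{\beta}\sum_{k=1}^{n-1}\frac1k
\qquad\text{and}\qquad
\frac{n+1}{2} + \frac{n-1}{\beta}.
\]
So both corollaries are tight up to constant factors, for all $n$ and $\beta$.

\paragraph{The Role of Bias.}
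Some restriction of the form $\gamma = O(\beta)$ is necessary. If $\gamma \geq \beta$ and $n$ is large, we may have $\pi_1 > (1+\beta)/n$. With an infinite supply of labels, let $D$ count those among the $t$ smallest which survive $t$ removals. A removal inspects queue $1$ with probability at most $(1+\beta)/n$, so $\E[D] \geq (\pi_1 - \frac{1+\beta}{n})t$. If $D > 0$, then a label outside the $t$ smallest has been removed, and the top of its queue has rank greater than $D$. The expected maximum rank thus grows linearly in $t$. We have not tried to optimize the constant $1/10$.

\paragraph{Future Work.}
Alistarh et al.\ also propose a process in which the two inspected queues are the endpoints of a random edge of a graph. Our proof uses the independence of $I$ and $J$ only through the inequality $\E|s_I - s_J| \geq \E|s_I|$ for vectors of mean zero, which is a statement about edge expansion. It would be interesting to find potentials which give tight rank bounds on graphs that expand poorly.

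\end{document}
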